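# Algebraic tail of the transverse Meissner effect in non-Hermitian quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a transverse magnetic field decays below the surface of a planar superconductor with random columnar defects. The flux lines are impenetrable and have finite density, so they map onto hard-core bosons in an imaginary vector potential $h$. For every positive $h$ below the depinning field $\kappa$, we prove that the macroscopic field at depth $\tau$ is asymptotic to $g^2[(\kappa-h)^{-2}-\kappa^{-2}](\ln\tau)^2/\tau^3$, where $g$ is the density of states. The stretched exponential predicted by Hatano and Nelson therefore fails for the macroscopic field. It does hold at a typical point, where we obtain the exact penetration depth and the limiting distribution of the coefficient in the exponent.

---

Flux lines pinned by columnar defects do not follow a weakly tilted magnetic field. This transverse Meissner effect [1] is incomplete near a surface, where the ends of the lines can leave their pins. Hatano and Nelson [2,3] described it by a random Schrödinger equation with an imaginary vector potential $h$. They argued that depinning occurs when $h$ reaches the inverse localization length $\kappa$. From a variable-range-hopping estimate for the most weakly bound line, they also predicted that the field relaxes into the bulk as $\exp[-a(\tau/\tau^*)^{1/(d+1)}]$, with $a$ a constant and $\tau^*\sim(\kappa-h)^{-d}$.

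For $d=1$, the criterion $h=\kappa$ has since been established [4], and the bulk magnetization of impenetrable lines above the transition has been calculated [5]. We know of no proof or disproof of the relaxation law. The spectrum alone cannot decide it, because the field profile depends on overlaps between many-body states and the state that represents the surface.

In this Letter, we solve the relaxation problem for $d=1$, keeping all many-body excitations. The stretched exponential describes a typical point of the sample. The macroscopic field is carried by rare resonant pairs of pins and decays as a power.

We take hard-core bosons on the open chain $-L\le x\le L$, with

$$
\mathcal H=-\sum_x\left(e^{h}b^\dagger_{x+1}b_x+e^{-h}b^\dagger_xb_{x+1}\right)+\sum_x(V_x-\mu)n_x .\tag{1}
$$

This is the tight-binding model of Ref. [2], with the hopping amplitude, lattice spacing and $\hbar$ set to one. The $V_x$ are independent. Their common density $\rho$ is continuous and strictly positive on a compact interval and zero outside it, as for the box distribution. Let $\kappa$ be the Lyapunov exponent and $g$ the density of states per site, both at energy $\mu$ and $h=0$. We assume $g>0$ and $0<h<\kappa$. The disorder strength is arbitrary.

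A free surface is represented by the sum $|F\rangle$ of all occupation-number states. The thermal average at depth $\tau$ in a thick sample is

$$
\langle O\rangle_\tau=\lim_{L_\tau\to\infty}
\frac{\langle F|e^{-\tau\mathcal H}\,O\,e^{-(L_\tau-\tau)\mathcal H}|F\rangle}{\langle F|e^{-L_\tau\mathcal H}|F\rangle}.\tag{2}
$$

The transverse flux crossing the bond $(x,x+1)$ at depths greater than $\tau$ is $\Phi_x(\tau)=\sum_{w>x}(\langle n_w\rangle_\tau-\langle n_w\rangle_\infty)$, in units of the flux quantum. The local transverse field, or imaginary current, is $B_x=-\partial_\tau\Phi_x$. An overbar denotes the spatial average over $|x|\le L/2$ in one sample. The symbols $\mathbb E$ and $\mathbb P$ refer to the disorder.

Let $\tau\to\infty$ with any $L\ge\tau^2$. We show below that

$$
\frac{\tau^2\,\overline\Phi(\tau)}{\ln^2\tau}\to A,\qquad
\frac{\tau^3\,\overline B(\tau)}{\ln^2\tau}\to 2A,\qquad
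A=\frac{g^2}{2}\left[\frac1{(\kappa-h)^2}-\frac1{\kappa^2}\right],\tag{3}
$$

in the sense that the expected absolute differences tend to zero. At a single bond we show instead that

$$
-\sqrt{\frac{\tau^*}{\tau}}\,\ln|B_0(\tau)|\to a_1+a_2\quad\text{in distribution},\qquad
\tau^*=\frac{g\kappa}{\kappa^2-h^2},\tag{4}
$$

where $a_1,a_2$ are independent and $\mathbb P(a_i>z)=e^{-z^2}$. The same limit holds for $\Phi_0$. Equation (4) confirms the stretching exponent and the divergence of $\tau^*$ predicted in Ref. [2], but the coefficient $a$ remains random.

A heuristic picture explains Eq. (3). Consider an occupied well and an empty well a distance $r$ to its right, both with energies within $1/\tau$ of $\mu$. Such pairs have density $g^2/\tau^2$, and level repulsion requires $e^{-\kappa r}<1/\tau$. A line bound to the first well in the bulk may end on the second at the surface. The kink has weight $e^{-(\kappa-h)r}$ and can slide over a depth of order $\tau$, so it is present when $\tau e^{-(\kappa-h)r}>1$. Summing the displacement $r$ over $\ln\tau/\kappa<r<\ln\tau/(\kappa-h)$ gives Eq. (3).

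Resonant pairs of this kind underlie Mott's formula for the ac conductivity [6]. Klein, Lenoble and Müller [7] bounded their number with Minami's estimate, as we also do. Rare regions are known to give the averaged one-particle Green function of a Bose glass a $1/\tau$ tail [8]. Reference [2] itself anticipated corrections from exceptionally weak hopping elements, but Eq. (3) holds with uniform hopping. The main new step here is a positivity bound, Eq. (8) below, which controls the many-body surface amplitudes at finite $h$.

For the derivation, let $H$ be the one-body operator $(H\psi)(x)=-\psi(x+1)-\psi(x-1)+(V_x-\mu)\psi(x)$. Its restriction to an interval $I$ is $H_I$, with $G_I(z)=(H_I-z)^{-1}$ and $D_I(z)=\det(H_I-z)$. Positive constants $C,c$ do not depend on $\tau$ or $L$. We use four published results.

(a) The Lyapunov exponent $\kappa(E)$ of $H$ is continuous, with $\kappa(0)=\kappa$. For each $\nu>0$, uniformly for bounded real $E$, the probability that $\ln|D_I(E)|$ differs from $\kappa(E)|I|$ by more than $\nu|I|$ is at most $Ce^{-c|I|}$ [9].

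(b) The probability that $H_I$ has at least $k$ levels in $[-\eta,\eta]$ is at most $C_k(\eta|I|)^k$. The determinant of the $\{x,y\}$ block of $\operatorname{Im}G_I(i\eta)$, averaged over $V_x$ and $V_y$ alone, is at most $C$ [10]. The spectral projection onto $[-\eta,\eta]$ is bounded by $2\eta\operatorname{Im}G_I(i\eta)$, so the corresponding average for that projection is at most $C\eta^2$.

(c) A real sum $f$ of $n$ real exponentials obeys $\tau|f'(\tau)|\le(2n-1)\max_{[0,2\tau]}|f|$ [11].

(d) On an interval $[-C\sigma,C\sigma]$, the levels $\varepsilon_\alpha$ and the positions $x_\alpha$ of the maxima of $|\psi_\alpha|$, rescaled to $(\sigma\varepsilon_\alpha,x_\alpha/\sigma)$, converge as $\sigma\to\infty$ to a Poisson process of intensity $g$ [12].

We also need an elementary construction. Mark one or two sites of an interval. For a marked site $x$, let $u_x(\cdot\,;E)$ equal one at $x$, vanish at any other marked site, and solve the Schrödinger equation at the unmarked sites. If $z$ is the first site to the right of $x$ that is marked or outside the interval, then

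$$
u_x(w;E)=\frac{D_{(w,z)}(E)}{D_{(x,z)}(E)}=G_{(x,z)}(w,x+1;E),\qquad x<w<z,\tag{5}
$$

and $u_x$ vanishes beyond $z$. The left side is analogous. The function $f_x(E)=E+u_x(x-1)+u_x(x+1)$ satisfies $f_x'=\|u_x\|^2$.

With one marked site $y$, the eigenvalue condition is $V_y=\mu+f_y(E)$, and the eigenfunction is proportional to $u_y$. Changing variables from $V_y$ to $E$ gives the usual spectral averaging formula

$$
\mathbb E\sum_\alpha\psi_\alpha(y)^2\,\Theta(\varepsilon_\alpha)=\int dE\;\mathbb E\left[\rho(\mu+f_y(E))\,\Theta(E)\right].\tag{6}
$$

Here $\Theta\ge0$ may depend on all the potentials except $V_y$.

Let us first reduce the many-body problem to a bilinear form. With $U=\exp(h\sum_x xn_x)$ we have $\mathcal H=U\mathcal H_{h=0}U^{-1}$. The Jordan–Wigner transformation turns $\mathcal H_{h=0}$ into free fermions $c_x$ with one-body operator $H$. Let $P$ project onto the negative levels of $H$, and put $Q=1-P$. The Fermi sea $\Omega$ is almost surely the unique ground state. Its components in the occupation basis are nonnegative by the Perron–Frobenius theorem. For real vectors $\varphi,\chi$, define

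$$
M(\varphi,\chi)=\frac{\langle F|U\,c^\dagger(\varphi)c(\chi)|\Omega\rangle}{\langle F|U|\Omega\rangle},\qquad c(\chi)=\sum_x\chi(x)c_x .\tag{7}
$$

Introduce the norms $|\varphi|_\pm=\sum_xe^{\pm hx}|\varphi(x)|$ and $|\varphi|_{(w)}=\sum_xe^{h|x-w|}|\varphi(x)|$. Let $\|\cdot\|_1$ denote the sum of the absolute values of the components of a vector. The operator $c_x^\dagger c_y$ does not increase $\|\cdot\|_1$, and $Uc^\dagger_xc_yU^{-1}=e^{h(x-y)}c^\dagger_xc_y$. Positivity makes the denominator of Eq. (7) equal to $\|U\Omega\|_1$. Hence, for any state $\Psi$ and site $w$,

$$
\begin{gathered}
\|Uc^\dagger(\varphi)c(\chi)\Psi\|_1\le|\varphi|_+|\chi|_-\|U\Psi\|_1,\\
|M(\varphi,\chi)|\le|\varphi|_+|\chi|_-\le|\varphi|_{(w)}|\chi|_{(w)} .
\end{gathered}\tag{8}
$$

The Pauli principle adds the constraints

$$
M(\varphi,Q\chi)=0,\qquad M(P\varphi,\chi)=(P\varphi,\chi).\tag{9}
$$

Put $K^+(t)=e^{-tH}Q$, $K^-(t)=e^{tH}P$ and $m(x,y;t)=M(K^+(t)\delta_x,K^-(t)\delta_y)$. Evolving the fermion operators in Eq. (2) and using Eq. (9), we find $\langle n_x\rangle_t=P(x,x)+m(x,x;t)$. It follows that

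$$
|m(x,x)|\le1,\qquad \Phi_x=\sum_{w>x}m(w,w),\qquad B_x=m(x+1,x)-m(x,x+1).\tag{10}
$$

The last formula is obtained by differentiating the second, whose terms then telescope.

Define $m^I$, $\Phi^I_x$ and $B^I_x=-\partial_t\Phi_x^I$ by replacing $H$ with $H_I$ in $K^\pm$, while keeping the same form $M$. In terms of the levels of $H_I$,

$$
\Phi^I_x(t)=\sum_{\varepsilon_\alpha<0<\varepsilon_\beta}M(\psi_\beta,\psi_\alpha)\,e^{-t(\varepsilon_\beta-\varepsilon_\alpha)}\sum_{w>x}\psi_\alpha(w)\psi_\beta(w).\tag{11}
$$

We next show that this truncation is accurate at all depths, using fractional moments [13]. Fix $h<h_1<\kappa$. For $x<y$, Cramer's rule gives

$$
G_I(x,y;z)=\frac{G_I(x,x;z)\,G_{I\cap(x,\infty)}(y,y;z)}{D_{(x,y)}(z)}.\tag{12}
$$

The zeros of $D_I$ are real, so $|D_I(E+i\eta)|\ge|D_I(E)|$. Averaging over one potential at a time gives $\mathbb E|G_I(x,x;E)|^{1/2}\le C$ and $\mathbb E|D_I(E)|^{-1/2}\le C^{|I|}$. The latter bound, (a) and the Schwarz inequality give $\mathbb E|D_I(E)|^{-s}\le Ce^{-sh_1|I|}$ for small $s>0$ and small $|E|$.

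For $1<p<\infty$, the $L^p(d\eta)$ norm of $G_I(x,x;i\eta)$ is at most $C\sum_\alpha\psi_\alpha(x)^2|\varepsilon_\alpha|^{1/p-1}$. This has bounded mean by Eq. (6). Hölder's inequality in Eq. (12) now yields, for some $s>0$ and all small $|E|$,

$$
\mathbb E\Big(\|G_I(x,y;i\,\cdot)\|_{L^2}+\|G_I(x,y;i\,\cdot)\|_{L^4}+|G_I(x,y;E)|\Big)^s\le Ce^{-sh_1|x-y|}.\tag{13}
$$

For $t>0$ we have $\pm K^\pm(t)=\int e^{\mp i\eta t}G(i\eta)\,d\eta/2\pi$. If $w\in I\subset I'$, the resolvent identity reads

$$
G_{I'}(y,w)-G_I(y,w)=\sum G_{I'}(y,z')\,G_I(z,w),
$$

where the sum is over adjacent sites $z\in I$ and $z'\in I'\setminus I$. Equation (13) controls both the $L^1$ and the $L^2$ norm of each product. Define

$$
[K]_w=\sum_ye^{h|y-w|}\Big(\sup_t|K(y,w;t)|+\|K(y,w;\cdot)\|_{L^2}\Big).
$$

After decreasing $s$, we obtain

$$
\mathbb E\,[K^\pm_I]_w^s\le C,\qquad \mathbb E\,[K^\pm-K^\pm_I]_w^s\le Ce^{-cn},\tag{14}
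$$

where $n$ is the distance from $w$ to the part of the chain outside $I$. The first bound follows by comparing $I$ with $\{w\}$.

Let $\mathcal E^I_w$ be the supremum over $t$ of the errors $|(K^\pm-K_I^\pm)\delta_w|_{(w)}$, $|(m-m^I)(w,w)|$, $|B_w-B^I_w|$ and $|\Phi_w-\Phi^I_w|$. By Eq. (8), the last three are bounded by products of the norms in Eq. (14). For the last one we use $\Phi_w(t)=\int_t^\infty B_w$ and the Schwarz inequality. Therefore

$$
\mathbb P(\mathcal E_w^I>e^{-cn})\le Ce^{-cn}.\tag{15}
$$

Fractional moments do not control averages, so we need a further bound on rare configurations. Choose $n$ disjoint intervals $I_j$ of length $2n+1$, with centers $x_j$ within $Cn^2$ of $x$. By Eqs. (8) and (14), $\sup_t|\Phi^{I_j}_{x_j}|$ is bounded by a function of the potential in $I_j$ alone, and this function is at most $C$ with probability at least $1/2$. Independence and Eq. (15) then give some $j$ with $\sup_t|\Phi_{x_j}|\le C+1$, except with probability $Ce^{-cn}$. Since $|\Phi_x-\Phi_{x_j}|\le|x-x_j|$ by Eq. (10),

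$$
\mathbb P\Big(\sup_t|\Phi_x(t)|>Cn^2\Big)\le Ce^{-cn}.\tag{16}
$$

If the intervals do not fit in the chain, Eq. (16) is immediate from Eq. (10).

On an interval of radius $n$, Eq. (11) has at most $Cn^2$ terms. Thus (c) and Eqs. (15) and (16) give $\mathbb P(\tau|B_x(\tau)|>Cn^4)\le Ce^{-cn}$ for $n\ge C\ln\tau$. Every moment of $\Phi_x(\tau)$ and $\tau B_x(\tau)$ is consequently bounded by a power of $\ln\tau$. By Hölder's inequality, an event of probability $\tau^{-2.6}$ contributes $o(\tau^{-2})$ to their absolute means.

Now we prove Eq. (3), starting with the bond $x=0$. Put

$$
\lambda=\ln\tau,\qquad \ell=\lceil C_0\lambda\rceil,\qquad J=[-\ell,\ell],\qquad T=\tau^{0.95},\qquad b=4+\frac{2h}{\kappa-h}.
$$

Take $C_0\ge40/(\kappa-h)$ large. By (b) and Eqs. (15) and (16), the following hold outside an event of probability $\tau^{-2.6}$, which we discard. We have $\mathcal E^J_w\le\tau^{-b}$ for $|w|\le\ell/2$, and $\sup_t|\Phi_0|\le C\lambda^2$. Also, $H_J$ has at most two levels in $[-\tau^{-0.9},\tau^{-0.9}]$.

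The coefficients in Eq. (11) are bounded by a power of $\tau$. For $t\ge T$, terms involving a level outside this window are therefore smaller than any power of $\tau$. Only one pair of levels $\varepsilon_-<0<\varepsilon_+$ can remain. With $\omega=\varepsilon_+-\varepsilon_-$, and up to errors $O(\tau^{-b})$,

$$
\begin{gathered}
m(w,w;t)=R\,\psi_-(w)\psi_+(w)e^{-t\omega},\qquad
\Phi_0(t)=Xe^{-t\omega},\qquad B_0(t)=\omega Xe^{-t\omega},\\
R=M(\psi_+,\psi_-),\qquad X=R\sum_{w>0}\psi_-(w)\psi_+(w).
\end{gathered}\tag{17}
$$

If $\tau\omega>\lambda^2$, this term too is negligible at $t=\tau$. Otherwise $T\omega\to0$, and evaluating Eq. (17) at $t=T$ gives

$$
|X|\le C\lambda^2,\qquad |R\,\psi_-(w)\psi_+(w)|\le2\quad(|w|\le\ell/2).\tag{18}
$$

By (b), pairs with $\tau\omega<\lambda^{-3}$ then contribute $o(\tau^{-2})$. We may thus restrict attention to the event $\mathcal P$ that the window contains exactly two levels, of opposite signs, with $\lambda^{-3}\le\tau\omega\le\lambda^2$.

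To locate the two wells, take $x<y$ in $J$ and write

$$
r=y-x,\qquad p_\pm=\psi_\pm(x),\qquad q_\pm=\psi_\pm(y),\qquad \Delta=p_-q_+-p_+q_- .
$$

Orthonormality gives $\sum_{x<y}\Delta^2=1$, and we insert this partition of unity. When $\tau\omega\le k$, the Cauchy–Binet formula bounds $\Delta^2$ by the determinant in (b) for the projection onto $[-k/\tau,k/\tau]$. Summing over $k$ gives

$$
\mathbb E_{V_x,V_y}\left[1_{\mathcal P}\,\Delta^2(1+\tau\omega)e^{-\tau\omega}\right]\le C\tau^{-2},\tag{19}
$$

whatever the other potentials are.

Fix a small $\nu>0$. Call the marked sites $x,y$ *regular* if every interval $I\subset J$ that avoids them satisfies $\big|\ln|D_I(0)|-\kappa|I|\big|\le\nu\lambda$ and has no level in $[-\tau^{-\nu},\tau^{-\nu}]$. This fails with probability at most $\tau^{-c}$, where $c$ depends on $\nu$. The estimate follows from (a) and (b), together with $|D_I|\le C^{|I|}$ and the negative-moment bound for short intervals. Regularity does not involve $V_x$ or $V_y$. Equations (18) and (19) therefore show that irregular pairs contribute $o(\tau^{-2})$.

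Hereafter $a\lesssim a'$ means $|a|\le\tau^{C\nu}|a'|$ for large $\tau$, with $C$ independent of $\nu$. We write $\approx$ when the bound holds both ways, and $\zeta$ for any quantity $\lesssim1/\tau$.

Let $u=u_x(\cdot\,;0)$, $v=u_y(\cdot\,;0)$ and $W(E)=1/D_{(x,y)}(E)$. For a regular pair, Eq. (5) gives

$$
u(w)\lesssim e^{-\kappa|w-x|},\qquad v(w)\lesssim e^{-\kappa|w-y|},\qquad W(0)\approx e^{-\kappa r}.\tag{20}
$$

For $|E|\le2\tau^{-1/4}$ we also have $D_I(E)/D_I(0)=1+O(\ell\tau^\nu|E|)$. At the energies $\varepsilon_\pm$, the amplitude $W$ and every component of $u_x$ and $u_y$ thus change only by factors $1+\zeta$.

The eigenfunctions are $\psi_\pm=p_\pm u_x(\cdot\,;\varepsilon_\pm)+q_\pm u_y(\cdot\,;\varepsilon_\pm)$, where $(p_\pm,q_\pm)$ is a null vector of

$$
S(E)=\begin{pmatrix}V_x-\mu-f_x(E)&-W(E)\\-W(E)&V_y-\mu-f_y(E)\end{pmatrix}\tag{21}
$$

at $E=\varepsilon_\pm$. Since $1=\|\psi_-\wedge\psi_+\|\le|\Delta|\,\|u\|\|v\|+\zeta$, we have $\Delta\approx1$. Eliminating $V_x$ between the two first rows gives

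$$
[f_x(\varepsilon_+)-f_x(\varepsilon_-)]\,p_-p_+=W(\varepsilon_-)q_-p_+-W(\varepsilon_+)q_+p_- ,
$$

and the second rows give the analogous identity. With $\hat p_\pm=\|u\|p_\pm$ and $\hat q_\pm=\|v\|q_\pm$, these become

$$
\hat p_-\hat p_+=-\theta(1+\zeta),\qquad \hat q_-\hat q_+=\theta(1+\zeta),\qquad \theta\equiv\frac{W(0)\Delta}{\omega}\approx\tau e^{-\kappa r}.\tag{22}
$$

In particular $\theta\lesssim1$, so $e^{-\kappa r}\lesssim1/\tau$. This is the level repulsion.

It follows that $\sum_w|u(w)v(w)|\lesssim e^{-\kappa r}=\zeta$. The matrix with rows $(\hat p_\pm,\hat q_\pm)$ is therefore orthogonal up to $\zeta$, and $\Delta^2\|u\|^2\|v\|^2=1+\zeta$. Writing $\hat u,\hat v$ for the normalized vectors, we obtain

$$
\begin{gathered}
\big\|\psi_-\psi_+-\theta(\hat v^2-\hat u^2)\big\|_1\lesssim\theta/\tau,\\
X=\theta R\Big[\sum_{w>0}\big(\hat v(w)^2-\hat u(w)^2\big)+\zeta\Big].
\end{gathered}\tag{23}
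$$

It remains to evaluate $\theta R$. Call a pair *marginal* if one of $|x|$, $|y|$, $|r-\lambda/\kappa|$ and $|r-\lambda/(\kappa-h)|$ is at most $C_1\nu\lambda$. Here $C_1$ is chosen large enough to dominate the constants implicit in $\lesssim$.

Suppose first that $r>\lambda/(\kappa-h)+C_1\nu\lambda$. Equations (8) and (20) give $R\lesssim e^{hr}$, so $X\lesssim\tau e^{-(\kappa-h)r}$ and $X=o(1)$.

In all other cases $r\le\ell/20$. If $x$ or $y$ lies outside $[-\ell/4,\ell/4]$, both lie on one side of the origin, at distance at least $\ell/5$. By orthogonality we can evaluate the overlap in Eq. (17) on the other side. This gives $X\lesssim e^{hr-2\kappa\ell/5}$, so again $X=o(1)$.

We may now assume $|x|,|y|\le\ell/4$. Apply Eqs. (18) and (23) at the maximum of $|u|$, where $\hat v=\zeta$. We find $|X|\le4\Lambda$, with $\Lambda=\|u\|^2/\max u^2$. If $\sum_{|w-x|>n}u(w)^2\le1$, then $\Lambda\le2n+2$. Hence $\mathbb E\Lambda\le C$ by Eqs. (5) and (13). There are at most $C\nu\lambda^2$ marginal pairs, and $\Lambda$ is independent of $V_x,V_y$. By Eq. (19), marginal pairs contribute at most $C\nu\lambda^2/\tau^2$.

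The remaining pairs are nonmarginal and have $\lambda/\kappa<r<\lambda/(\kappa-h)$. For these, the inequality (8) determines $\theta R$. At one site $w\in\{x,y\}$ we have $\psi_+(w)\approx1$. Up to errors smaller than any power of $\tau$,

$$
K_J^+(T)\delta_w=e^{-T\varepsilon_+}\psi_+(w)\,\psi_+ .
$$

Since $\mathcal E_w^J\le\tau^{-b}$, the vector $\psi_+$ lies within $\lesssim\tau^{-b}$ of the range of $Q$ in the norm $|\cdot|_{(w)}$. In the same way $\psi_-$ is close to the range of $P$. Equations (8) and (9) give $M(\psi_\pm,\psi_+)=0$ and $M(\psi_-,\psi_-)=1$, with errors $\lesssim\tau^{-b}e^{hr}\le e^{-hr}$.

Consider the combinations $\varphi=q_+\psi_--q_-\psi_+$ and $\chi=p_-\psi_+-p_+\psi_-$, which vanish at $y$ and at $x$ respectively. The part of $\varphi$ centered at $y$ is $q_+q_-[u_y(\cdot\,;\varepsilon_-)-u_y(\cdot\,;\varepsilon_+)]$. By Eq. (22) it is pointwise $\lesssim e^{-\kappa r}v$. Thus $|\varphi|_+\lesssim e^{hx}$, and likewise $|\chi|_-\lesssim e^{-hy}$. Expanding $M(\varphi,\chi)$ and using Eq. (8), we arrive at

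$$
\hat p_+\,(\hat q_-R-\hat q_+)\lesssim e^{-hr}.\tag{24}
$$

Here $\theta=o(1)$, so Eq. (22) and near-orthogonality leave two alternatives.

If the *right* well is occupied, then $|\hat q_-|,|\hat p_+|\to1$. Equation (24) gives $R=o(1)$, and so $X=o(1)$.

If the *left* well is occupied, then $|\hat p_-|,|\hat q_+|\to1$, while $|\hat p_+|$ and $|\hat q_-|$ are asymptotic to $|\theta|$. Equation (24) then gives

$$
\theta R-\theta\,\hat q_+/\hat q_-\lesssim e^{-hr}/\theta\approx e^{(\kappa-h)r}/\tau .
$$

Since $\theta\hat q_+/\hat q_-=\hat q_+^2(1+\zeta)$, we conclude that $\theta R=1+o(1)$. By Eq. (23), $X=1+o(1)$ if $x<0<y$, and $X=o(1)$ otherwise. An active pair thus transfers one flux quantum.

Define

$$
Z=1_{\mathcal P}\,e^{-\tau\omega}{\sum}'\Delta^2 .
$$

The sum runs over regular nonmarginal pairs with $x<0<y$, with $\lambda/\kappa<r<\lambda/(\kappa-h)$, and with the left well occupied. The $o(1)$ errors above are uniform, and there are only $O(\lambda^2)$ pairs. Equation (19) therefore gives

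$$
\mathbb E|\Phi_0(\tau)-Z|+\mathbb E|\tau B_0(\tau)-\tau\omega Z|\le(C\nu+o(1))\,\lambda^2/\tau^2 .\tag{25}
$$

To compute the mean of $Z$, fix a pair in the sum and all potentials other than $V_x,V_y$. The matrix $-S'(E)$ is the Gram matrix of $u_x$ and $u_y$, which is at least the identity. Each ordered eigenvalue of $S(E)$ therefore decreases with slope at most $-1$. It follows that the levels near zero correspond one-to-one, within $2|W(0)|\ll\tau^{-1-\nu}$, to the roots $E_x,E_y$ of the diagonal entries of Eq. (21). The rows of Eq. (21) show that $\varepsilon_-$ is near $E_x$ when the left well is occupied, and near $E_y$ otherwise.

In the variables $z_1=-\tau E_x$ and $z_2=\tau E_y$, the domain of integration is thus $z_1,z_2>0$ with $\lambda^{-3}\le z_1+z_2\le\lambda^2$, up to a set of area $o(1)$. The Jacobian cancels the weight:

$$
\Delta^2\,dV_x\,dV_y=\Delta^2f_x'f_y'\,dE_x\,dE_y=(1+o(1))\,\tau^{-2}\,dz_1\,dz_2 .
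$$

We still have to average $\rho(\mu+f_x)\rho(\mu+f_y)$. By Eqs. (5) and (13) and the resolvent identity, cutting the chain at distance $n$ from $x$ changes $u_x$ in norm by an amount that tends to zero in probability as $n\to\infty$. This is uniform in the interval and in small $E$. Hence $u_x$ and $f_x$ are continuous in probability at $E=0$, uniformly in the interval. Moreover, $(f_x,f_y)$ converges in law to two independent copies of the zero-energy self-energy $\Sigma$ of the infinite chain.

The law of $\Sigma$ has no atoms, since the neighboring potentials have densities, and Eq. (6) identifies $\mathbb E\rho(\mu+\Sigma)=g$. For $k=0,1$, each pair therefore contributes

$$
\frac{g^2+o(1)}{\tau^2}\int_0^\infty\!\!\int_0^\infty(z_1+z_2)^ke^{-z_1-z_2}\,dz_1\,dz_2=\frac{(k+1)g^2+o(1)}{\tau^2}\tag{26}
$$

to $\mathbb E[(\tau\omega)^kZ]$. There are $r-1$ pairs of length $r$ with $x<0<y$. Summing over $r$ gives

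$$
\mathbb E[(\tau\omega)^kZ]=\big[(k+1)A+O(\nu)+o(1)\big]\lambda^2/\tau^2 .
$$

All these estimates hold uniformly for the bonds $|x|\le L/2$. The variables $Z$ and $\tau\omega Z$ lie in $[0,1]$ and depend only on the potential within distance $\ell$ of the bond. Their spatial averages have variance at most $C\ell\lambda^2/(L\tau^2)=o(\lambda^4/\tau^4)$. Combining this with Eq. (25) and letting $\nu\to0$ proves Eq. (3).

We turn to the typical law (4). Put $\sigma=\sqrt\tau$ and now take $J=[-C_0\sigma,C_0\sigma]$. The statements below hold with probability tending to one. By Eq. (15), truncation to $J$ costs at most $e^{-cC_0\sigma}$. By Eq. (8), so does omitting from Eq. (11) the levels with $|\varepsilon|>(2h+1)C_0/\sigma$. We call the other levels *low*. By (d), their number is bounded in probability, they satisfy $|\varepsilon|>1/\tau$, and their centers are separated on the scale $\sigma$.

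Equation (6) transfers estimates at fixed energy to the low levels. Consider a property of $E$, $y$ and the potentials other than $V_y$. Suppose it fails with probability $o(1)$, uniformly in low $E$ and in all but $o(\sigma)$ sites $y$. Then the failing pairs $(\alpha,y)$ have total expected weight $\mathbb E\sum\psi_\alpha(y)^2=o(1)$, whereas each level has weight one. Every low level consequently has a site $y=x_\alpha$ with the following four properties.

(i) For all $w\in J$, $|\psi_\alpha(w)|=e^{-\kappa|w-y|+o(\sigma)}$ and $\psi_\alpha(w)\lesssim e^{-h_1|w-y|}$. This follows from (a) and Eqs. (5) and (13). In particular, $y$ is within $o(\sigma)$ of the center used in (d).

(ii) The single marked site $y$ is regular in $I_y=[y-n,y+n]\subset J$, where $n=\lceil C_2\lambda\rceil$ and $C_2$ is large.

(iii) The values $V_y\pm s_0$, with $s_0=\tau^{-1/4}$, lie in the support of $\rho$. This holds because $\Sigma$ has no atoms.

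(iv) Either $y>1$ and $\psi_\alpha/\psi_\alpha(0)$ is within $o(1)$ of $\varphi_L$ in norm on $w\le1$, or $y<0$ and $\psi_\alpha/\psi_\alpha(1)$ is within $o(1)$ of $\varphi_R$ on $w\ge0$. Here $\varphi_L$ and $\varphi_R$ are the zero-energy solutions obeying the left and right boundary conditions of $J$, with $\varphi_L(0)=\varphi_R(1)=1$. This is the continuity in probability noted above.

Take low levels $\varepsilon_\alpha<0<\varepsilon_\beta$, and write $x=x_\alpha$ and $y=x_\beta$. If both sites are to the right of the origin, orthogonality and (iv) show that the overlap in Eq. (11) is $-\psi_\alpha(0)\psi_\beta(0)[\sum_{w\le0}\varphi_L(w)^2+o(1)]$. The case with both on the left is its mirror image.

If they are on opposite sides, Green's identity gives the overlap as

$$
\frac{\psi_\alpha(0)\psi_\beta(1)-\psi_\alpha(1)\psi_\beta(0)}{\varepsilon_\beta-\varepsilon_\alpha}.
$$

The numerator is a product of two amplitudes and the factor $\pm[\varphi_L(1)\varphi_R(0)-1+o(1)]$. This factor is bounded away from zero and infinity in probability, since $V_0$ and $V_1$ have bounded densities. In every case (i) gives

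$$
\Big|\sum_{w>0}\psi_\alpha(w)\psi_\beta(w)\Big|=e^{-\kappa|x|-\kappa|y|+o(\sigma)}.\tag{27}
$$

We claim that the surface amplitude obeys

$$
M(\psi_\beta,\psi_\alpha)\approx e^{h(y-x)}.\tag{28}
$$

The upper bound follows from Eq. (8) and (i). For the lower bound we must exclude cancellations. We do so by showing that the excited state is close to the positive ground state of a slightly different potential. We use the submultiplicative norm $\mathcal N(Y)=\sum_{w,w'}e^{h|w-w'|}|Y(w,w')|$.

By (ii) and interlacing, $H_{I_y}$ has at most one level in $[-\tau^{-\nu},\tau^{-\nu}]$, whatever the value of $V_y$. By (i), the restriction of $\psi_\beta$ to $I_y$ is an eigenvector up to an error $\lesssim e^{-h_1n}$. For large $C_2$, that level therefore exists and is positive. Its eigenvector is within $\lesssim e^{-(h_1-h)n}\le1/\tau$ of $\psi_\beta$ in $|\cdot|_{(y)}$.

Now lower $V_y$ by $s_0$. Since $f_y'\approx1$, this level crosses zero, and its eigenvector changes by $\lesssim s_0$ in the same norm. The projection onto the deeper levels is $\frac12-\int G_{I_y}(z)\,d\eta/2\pi$ along $z=-\tau^{-2\nu}+i\eta$. On this line, Eq. (12) and regularity give

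$$
G_{I_y}(w,y;z)\lesssim\frac{e^{-\kappa|w-y|}}{1+|\eta|}
$$

both before and after the change. By the rank-one resolvent identity, this projection changes by $\lesssim s_0$ in $\mathcal N$. Raising $V_x$ by $s_0$ similarly empties the level $\alpha$ in $I_x$.

Make the two changes successively in the full chain. Each changes $P$ by $\pm s_0$ times the $\eta$ integral of a product of two Green-function columns. By Eq. (14) and Parseval's identity, we may replace these columns by those of $I_y$ or $I_x$, with error at most $1/\tau$ in $\mathcal N$. Equation (14) applies to the shifted potentials because of (iii): on the support of $\rho$, their law has bounded density relative to the original one. For large $C_2$, a union bound covers all $x,y\in J$.

Finally, normalize $K^+(\tau^{1/4})\delta_y$ and $K^-(\tau^{1/4})\delta_x$. This produces unit vectors $\tilde\psi_\beta$ and $\tilde\psi_\alpha$ in the ranges of $Q$ and $P$. By Eq. (15) and the gap in the small intervals, they are within $\lesssim1/\tau$ of $\psi_\beta$ and $\psi_\alpha$ in $|\cdot|_{(y)}$ and $|\cdot|_{(x)}$, after a choice of signs. The new Fermi projection is thus

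$$
P'=\tilde P+Y,\qquad \tilde P=P-\tilde\psi_\alpha\tilde\psi_\alpha^{T}+\tilde\psi_\beta\tilde\psi_\beta^{T},\qquad\mathcal N(Y)=o(1).\tag{29}
$$

The projection $\tilde P$ belongs to the Slater determinant $\tilde\Omega=c^\dagger(\tilde\psi_\beta)c(\tilde\psi_\alpha)\Omega$. Since $1+Y$ maps the range of $\tilde P$ onto that of $P'$, the new ground state is proportional to

$$
\exp\Big(\sum_{w,w'}[\ln(1+Y)](w,w')\,c^\dagger_wc_{w'}\Big)\tilde\Omega .
$$

By Eqs. (8) and (29), $U\tilde\Omega$ is within relative distance $o(1)$, in $\|\cdot\|_1$, of a vector whose components all have one sign. Hence $|\langle F|U|\tilde\Omega\rangle|\ge\frac12\|U\tilde\Omega\|_1$. On the other hand, $\Omega=c^\dagger(\tilde\psi_\alpha)c(\tilde\psi_\beta)\tilde\Omega$, so Eq. (8) gives $\|U\Omega\|_1\lesssim e^{h(x-y)}\|U\tilde\Omega\|_1$. These two inequalities prove Eq. (28) for $\tilde\psi_\beta,\tilde\psi_\alpha$. Removing the tildes costs only $\lesssim e^{h(y-x)}/\tau$.

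By Eqs. (27) and (28), the term $(\alpha,\beta)$ of Eq. (11), and also its derivative, has modulus

$$
\exp\Big[-\big(\kappa|x_\alpha|+hx_\alpha+\tau|\varepsilon_\alpha|\big)-\big(\kappa|x_\beta|-hx_\beta+\tau\varepsilon_\beta\big)+o(\sigma)\Big].\tag{30}
$$

The two costs in parentheses are minimized separately. By (d), the occupied and empty levels form independent Poisson processes in the limit. For either process, the region of cost below $\sigma z$ has mean population

$$
\frac{gz^2}{2}\left(\frac1{\kappa-h}+\frac1{\kappa+h}\right)=\tau^*z^2 ,
$$

once $C_0$ is large enough for the window to contain it. Each minimum thus exceeds $\sigma z$ with limiting probability $e^{-\tau^*z^2}$. The limiting minimizers are almost surely unique, so a single term dominates the sum. As $C_0\to\infty$, this term also dominates the truncation errors with probability tending to one. This proves Eq. (4).

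The proof shows why the two laws differ. At depth $\tau$, the flux is concentrated in kinks of length of order $\ln\tau$, which cover a fraction of order $\ln^2\tau/\tau^2$ of the sample. A local probe usually misses them, whereas a measurement over a wide sample is dominated by them. Its amplitude diverges as $(\kappa-h)^{-2}$, faster than the typical penetration depth.

Our results concern hard-core lines in $d=1$ at fixed $h<\kappa$. The heuristic pair counting suggests an algebraic tail in $d=2$ as well, but the fermion representation is unavailable there and we have not proved it.
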